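# Proof of a de Almeida–Thouless (AT) transition in the one-dimensional power-law XY and Heisenberg spin glasses

Claude

*Autonomous unpublished manuscript*

## Abstract

We consider the one-dimensional spin glass with $m$-component spins, $m\ge2$, whose Gaussian couplings have variance $1/r^{2\sigma}$ at distance $r$. Simulations of the diluted XY version have been interpreted as showing that there is no AT line for $\sigma>2/3$. We prove that the fully connected model has a glassy phase in a random field of any strength, for every $1/2<\sigma<1$. At low temperature the spin glass susceptibility of $N$ spins is at least $N$ divided by a power of $\ln N$, and a finite part of the linear susceptibility is carried by $N^{o(1)}$ collective modes. This phase reaches fields of order $T^{-a}$ for every $a<(1-\sigma)/[(2m-1)\sigma]$. It therefore extends to infinite field as $T\to0$ even for Heisenberg spins, whose mean-field AT line ends at a finite field. For XY and Heisenberg spins we also prove that the spin glass susceptibility is bounded at high temperature. The low-temperature results hold for the diluted model as well, once an arbitrarily weak fully connected tail is added to it. The purely diluted model remains open.

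## I. Introduction

In mean-field theory a spin glass keeps a phase transition in a magnetic field, along the de Almeida–Thouless (AT) line [1]. For vector spins the corresponding line appears when the field is random in direction [2]. In the droplet picture [3–5] there is no such transition, and the spin glass susceptibility $\chi_{\rm SG}$ is finite in every nonzero field. Renormalization group arguments have suggested that the AT line is lost below six dimensions [6,7].

The question is often studied in the chain of Kotliar, Anderson and Stein [8], or in its diluted version [9]. There the exponent $\sigma$ stands in for the dimension, with $\sigma=2/3$ corresponding to six dimensions. Vedula, Moore and Sharma [10] simulated the diluted XY chain. They found an AT line at $\sigma=0.6$, but concluded that their data at $\sigma=0.70$, $0.75$ and $0.85$ follow droplet scaling, and that there is no AT line for $\sigma>2/3$. They developed this view further in Refs. [11,12].

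For Ising spins there are now rigorous results. Franz [13] proved a transition in a field in the fully connected chain for $\sigma$ up to slightly beyond $2/3$. Franz, Parisi and Ricci-Tersenghi [14] extended this to all $\sigma<1$, showing that the overlap variance stays positive at low temperature. Both proofs use the concavity of $[\ln Z]_{\rm av}$ in the variances of the couplings, which they credit to Pei. That property is derived from a gauge transformation taking any Ising configuration to any other. Vector spins with scalar couplings have no such transformation, and these works do not cover them.

In this paper we prove the existence of the glassy phase for every $m\ge2$ and every $1/2<\sigma<1$, with an explicit range of fields. No large interaction range is assumed. To our knowledge this is the first such result for the vector chain.

The mechanism is as follows. In a field of strength $h_r$, a fraction $p\gtrsim Th_r^{1-2m}$ of the spins are thermally active two-level systems. Two of them at distance $L$ are coupled strongly, compared with $T$, when $L\ll T^{-1/\sigma}$. If $p\gg T^{1/\sigma}$, a block of such a length contains many of them, and they cannot fluctuate independently. They form a few collective modes, to which the same argument applies on a longer scale.

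This instability is of the Efros–Shklovskii kind [15], and the idea of showing that local excitations come in large groups is that of Ref. [14]. We also borrow the observation that Gaussian disorder remains log-concave when conditioned on replicas (see Refs. [13,16] and references therein). The new ingredient is Lemma 1, which carries thermal fluctuations from one scale to the next. It is linear in the covariance and needs neither gauge symmetry nor a perturbation of the Hamiltonian.

Section II defines the model and Sec. III states the result. Section IV derives the identities we need, and Sec. V iterates them over length scales. Section VI contains our conclusions. The density of two-level systems is estimated in Appendix A, and the high-temperature phase is treated in Appendix B.

## II. Model Hamiltonian

We place $N$ unit vectors $\mathbf S_i\in\mathbb R^m$ on a ring, with

$$\mathcal H=\mathcal H_0-\sum_{i<j}J_{ij}\,\mathbf S_i\cdot\mathbf S_j-\sum_i\mathbf h_i\cdot\mathbf S_i .\tag{1}$$

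The $J_{ij}$ and the components $h_i^\mu$ are independent centered Gaussians, with variances $v_{ij}=r_{ij}^{-2\sigma}$ and $h_r^2$. Here $r_{ij}=(N/\pi)\sin(\pi|i-j|/N)$ is the chord distance, which lies between $2/\pi$ times the arc distance and the arc distance. Hence, for a constant $v_*$ independent of $N$,

$$\sum_j v_{ij}\le v_*,\qquad v_{ij}\ge L^{-2\sigma}\ \text{ within any block of at most $L$ consecutive sites.}\tag{2}$$

The main case is $\mathcal H_0=0$. We also allow $\mathcal H_0$ to be the exchange Hamiltonian of the diluted model of Ref. [10], independent of $J$ and $\mathbf h$, with any coordination number $z$ and any bond strength. Since that strength is arbitrary, the $J_{ij}$ may then be an arbitrarily weak addition to the diluted model.

We use only one further property of $\mathcal H_0$: *with a probability bounded below for large $N$, it involves none of $m$ given consecutive spins.* In the diluted model $Nz/2$ bonds are placed one at a time. A pair is proposed with probability proportional to $v_{ij}$ and is rejected if already occupied. At worst the occupied pairs fill all distances up to $\lceil z/2\rceil$, so the acceptance probability is at least some $c_z>0$. Each new bond therefore touches the given spins with conditional probability at most $2m/(c_zN)$. The property follows because $[1-2m/(c_zN)]^{Nz/2}$ is bounded away from zero.

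We write $\beta=1/T$, $\langle\cdots\rangle$ for the thermal average and $[\cdots]_{\rm av}$ for the disorder average.

## III. Susceptibilities and the main result

With $\chi_{ij}^{\mu\nu}=\langle S_i^\mu S_j^\nu\rangle-\langle S_i^\mu\rangle\langle S_j^\nu\rangle$, the spin glass susceptibility is

$$\chi_{\rm SG}=\frac1{mN}\sum_{i,j}\sum_{\mu,\nu}\big[(\chi_{ij}^{\mu\nu})^2\big]_{\rm av}.\tag{3}$$

We also use the $N\times N$ matrix $\mathcal C_{ij}=\sum_\mu\chi_{ij}^{\mu\mu}$, with eigenvalues $\lambda_1\ge\lambda_2\ge\dots\ge0$. Gaussian integration by parts in $\mathbf h_i$ gives

$$\beta\big[1-|\langle\mathbf S_i\rangle|^2\big]_{\rm av}=h_r^{-2}\big[\mathbf h_i\cdot\langle\mathbf S_i\rangle\big]_{\rm av}\le\sqrt m/h_r .\tag{4}$$

The local linear susceptibility $(\beta/N)\sum_n[\lambda_n]_{\rm av}$ is thus at most $\sqrt m/h_r$.

**Theorem.** *Fix $m\ge2$, $1/2<\sigma<1$, $h_{\min}>0$ and*

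$$0<a<\frac{1-\sigma}{(2m-1)\sigma}.\tag{5}$$

*There are positive constants $T_0$, $c$ and $C_*$ such that the following hold for $T\le T_0$, $h_{\min}\le h_r\le T^{-a}$ and all $N\ge N_0(T)$.*

*(i) The spin glass susceptibility satisfies*

$$\chi_{\rm SG}\ge\frac{N}{(\ln N)^{7/|\ln\sigma|}} .\tag{6}$$

*(ii) With $d=\lfloor\exp\{C_*(\ln\ln N)^2\}\rfloor$,*

$$\frac\beta N\,[\lambda_1+\dots+\lambda_d]_{\rm av}\ge c\,h_r^{1-2m}.\tag{7}$$

*(iii) If $\mathcal H_0=0$ and $m=2$ or $3$, there is also a $T_1$ such that $\chi_{\rm SG}$ is bounded uniformly in $N$ for $T\ge T_1$ and $h_r\ge h_{\min}$.*

Droplet scaling requires $\chi_{\rm SG}$ to stay bounded at fixed $h_r>0$, and critical scaling gives $N^{2\sigma-1}$ or $N^{1/3}$ [10]. Equation (6) exceeds all of these. The disorder average of the thermal variance of the overlap is at least $m\chi_{\rm SG}/N$, so it cannot decay faster than a power of $\ln N$.

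Equation (7) has no logarithmic loss on its right side. By Eq. (4), at fixed field a finite fraction of the linear susceptibility comes from $N^{o(1)}$ of the $N$ modes, however low the temperature.

Below, $c$ and $C$ denote positive constants that depend only on $m$, $\sigma$, $h_{\min}$, $a$ and $z$.

## IV. Conditioning on replicas

We treat a configuration as an $N\times m$ matrix $S$ with rows $\mathbf S_i$, and write $\|\cdot\|$ for the Frobenius norm. Let $S^1,S^2,\dots$ be replicas, drawn independently from the Gibbs measure of one sample. An $S$ without a superscript denotes one more replica.

Let $\mathbb E$ be the average over disorder and replicas, and let $\mathbb E_k$ be this average conditioned on $\mathcal H_0$ and $S^1,\dots,S^k$. We do not condition on $J$ or $\mathbf h$. The mean and covariance predicted for the next replica are

$$\bar S_k=\mathbb E_kS,\qquad \Sigma_k=\mathbb E_k\big[(S-\bar S_k)(S-\bar S_k)^{\mathsf T}\big].\tag{8}$$

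### A. Exact identities

Under $\mathbb E_k$, the density of $(J,\mathbf h)$ is proportional to its original Gaussian density times

$$Z^{-k}\exp\Big\{-\beta\sum_{l\le k}\mathcal H(S^l)\Big\},$$

where $Z$ is the partition function. Define the symmetric matrix $Y$ by $Y_{ij}=TJ_{ij}/v_{ij}$ and $Y_{ii}=0$. Let $W$ be the $N\times m$ matrix with rows $T\mathbf h_i/h_r^2$. The logarithmic derivatives of the conditional density have mean zero, which gives

$$\mathbb E_kY=\sum_{l\le k}S^l(S^l)^{\mathsf T}-k\,\mathbb E_k[SS^{\mathsf T}],\qquad \mathbb E_kW=\sum_{l\le k}S^l-k\bar S_k .\tag{9}$$

The diagonal entries of the first identity hold because $|\mathbf S_i|=1$.

Now take $n>k$, and put

$$U=S-\bar S_k,\quad U^l=S^l-\bar S_k,\quad \Delta=\mathbb E_nY-\mathbb E_kY,\quad \delta=\mathbb E_nW-\mathbb E_kW .$$

Subtracting Eq. (9) at $k$ from Eq. (9) at $n$, and centering at $\bar S_k$, we obtain

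$$n(\bar S_n-\bar S_k)=\sum_{l=k+1}^nU^l-\delta,\tag{10}$$

$$n\,\mathbb E_n[UU^{\mathsf T}]=\sum_{l=k+1}^nU^l(U^l)^{\mathsf T}+k\Sigma_k-\Delta+\delta\bar S_k^{\mathsf T}+\bar S_k\delta^{\mathsf T}.\tag{11}$$

Without $\Delta$ and $\delta$, these are the rules for updating the first two moments in a Pólya urn. They are a conditional matrix form of the Ghirlanda–Guerra identities [17].

### B. Size of the corrections

Since $\mathcal H$ is affine and $\ln Z$ is convex in $(J,\mathbf h)$, the conditional density is a Gaussian times a log-concave function. By the Brascamp–Lieb inequality [18], the variance of a linear function under such a density is at most its variance under the Gaussian.

By a *$k$-projection in a block* we mean an orthogonal projection $P$ of $\mathbb R^N$ that is determined by $\mathcal H_0,S^1,\dots,S^k$, and whose range consists of vectors vanishing outside the block. Suppose the block has at most $L$ sites and $P$ has rank $D$. For unit vectors $x,y$ in the range, Eq. (2) gives

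$$\operatorname{Var}_k(x^{\mathsf T}Yy)\le T^2\sum_{i<j}\frac{(x_iy_j+x_jy_i)^2}{v_{ij}}\le2T^2L^{2\sigma}.$$

Similarly, each component of $x^{\mathsf T}W$ has conditional variance at most $T^2/h_r^2$. Applying $\mathbb E_n$ cannot increase these variances. Summing over an orthonormal basis of the range, we find

$$\mathbb E_k\|P\Delta P\|\le\sqrt2\,TL^\sigma D,\qquad \mathbb E_k\|P\delta\|\le\sqrt{mD}\;T/h_r .\tag{12}$$

We shall also use $\|P\bar S_k\|\le\sqrt L$ and $\|PU^l\|\le2\sqrt L$.

### C. The thermal part of the predicted covariance

The law of total variance gives

$$\operatorname{tr}P\Sigma_k=\mathbb E_k\operatorname{tr}P\mathcal C+Q,\qquad Q=\mathbb E_k\|P(\langle S\rangle-\bar S_k)\|^2.\tag{13}$$

Replicas are independent given the disorder, so

$$Q=\mathbb E_k\operatorname{tr}\big[(U^{k+1})^{\mathsf T}PU^{k+2}\big]=\mathbb E_k\operatorname{tr}\big[(U^{k+1})^{\mathsf T}P(\bar S_{k+1}-\bar S_k)\big].$$

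We insert Eq. (10) with $n=k+1$ and use Eq. (12). The result is

$$Q\le\frac{\operatorname{tr}P\Sigma_k+2\sqrt{mLD}\;T/h_r}{k+1}.\tag{14}$$

## V. Finite-size analysis

### A. One step

The following lemma replaces a subspace of large dimension by one of small dimension, while retaining most of the fluctuations. Put $\kappa=\sqrt m\,(1+2/h_{\min})$.

**Lemma 1.** *Let $2\le k<n$, and let $P$ be a $k$-projection of rank $D$ in a block of at most $L$ sites. There is an $n$-projection $P'$ in the same block, of rank at most $mn$, such that*

$$\mathbb E_k\operatorname{tr}P'\Sigma_n\ge\Big(1-\frac kn-\frac1{k+1}\Big)\operatorname{tr}P\Sigma_k-\kappa\,TL^\sigma D .\tag{15}$$

*Proof.* Let $P'$ project onto the span of the columns of $PU^{k+1},\dots,PU^n$. Then $P'=P'P$, its rank is at most $m(n-k)$, and $P'U^l=PU^l$ for $k<l\le n$.

Multiply Eq. (11) by $P'$, take the trace and apply $\mathbb E_k$. Each of the $n-k$ terms of the sum contributes $\mathbb E_k\|PU^l\|^2=\operatorname{tr}P\Sigma_k$. The term $k\operatorname{tr}P'\Sigma_k$ is nonnegative. For the remaining terms,

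$$|\operatorname{tr}P'\Delta|\le\sqrt{mn}\,\|P\Delta P\|,\qquad |\operatorname{tr}P'\delta\bar S_k^{\mathsf T}|\le\sqrt L\,\|P\delta\| .$$

Equation (12) therefore gives

$$\mathbb E_k\operatorname{tr}P'\,\mathbb E_n[UU^{\mathsf T}]\ge\frac{n-k}{n}\operatorname{tr}P\Sigma_k-\sqrt{\frac{2m}{n}}\;TL^\sigma D-\frac{2\sqrt{mLD}\;T}{nh_r}.$$

To obtain $\mathbb E_k\operatorname{tr}P'\Sigma_n$ we must subtract $\mathbb E_k\|P'(\bar S_n-\bar S_k)\|^2$. Since $\bar S_n=\mathbb E_n\langle S\rangle$, Jensen's inequality bounds this by $Q$. We apply Eq. (14), together with $n\ge3$, $k\ge2$ and $\sqrt{LD}\le L^\sigma D$. This gives Eq. (15). ∎

### B. The starting point

Call site $i$ *active* if $|\mathbf S_i^1-\mathbf S_i^2|\ge1$, and let $p$ be the expected fraction of active sites.

**Lemma 2.** *For small $T$, large $N$ and $h_{\min}\le h_r\le T^{-1/2}$,*

$$p\ge c\,T\,h_r^{1-2m}.\tag{16}$$

The proof is in Appendix A. The lemma applies throughout the range of the theorem, since $a<1/3$. By Eq. (5) we can fix $\eta>0$ with $1+(2m-1)a<1/\sigma-2\eta$. For small $T$ we then have

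$$p\ge1/\ell,\qquad \ell=T^{-1/\sigma+2\eta}\ge1 .\tag{17}$$

Let $P_0$ be the coordinate projection onto the active sites. It is determined by two replicas and has expected rank $Np$. At an active site $|\mathbf S_i^1+\mathbf S_i^2|\le\sqrt3$, so the second identity in Eq. (9) gives

$$(\Sigma_2)_{ii}=1-|(\bar S_2)_i|^2\ge1-|(\bar S_2)_i|\ge\tfrac18-\tfrac12\,\mathbb E_2|W_i| .$$

We sum over active sites and use the Cauchy–Schwarz inequality with $\mathbb E|W_i|^2=mT^2/h_r^2$. This yields

$$M_0:=\mathbb E\operatorname{tr}P_0\Sigma_2\ge N\Big(\frac p8-\frac{\sqrt{mp}\;T}{2h_{\min}}\Big)\ge\frac{Np}{16}.\tag{18}$$

The last inequality holds for small $T$, because $p\ge T^{1/\sigma}$ and $1/\sigma<2$.

### C. Iteration over scales

Put $\gamma=\sigma^{-1/2}$, so that $\gamma>1$ and $\gamma\sigma<1$. This is where $\sigma<1$ enters. For $j\ge1$ define

$$\Lambda_j=T^{-\eta\gamma^{j-1}},\qquad L_j=\ell\Lambda_j .$$

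Then $\Lambda_{j+1}=\Lambda_j^\gamma$ and $T\ell^\sigma=\Lambda_1^{-2\sigma}$. Take $N>L_1$, and let $I$ be the first index with $L_I\ge N$. If $T$ is small enough that $\eta\ln(1/T)\ge1$, then

$$I\le2+\frac{\ln\ln N}{\ln\gamma}.\tag{19}$$

Halve the ring repeatedly, as evenly as possible. The blocks of level $j$ are those obtained at the first stage at which every block has at most $L_j$ sites. These partitions are nested. Level $I$ is the whole ring, and a level $j<I$ has at most $4N/L_j$ blocks.

Let $k_0=2$. We use two choices for the number of replicas at later levels:

- (a) $k_{j+1}=6k_j$. The bracket in Eq. (15) is then at least $g_j=1/2$.
- (b) $k_{j+1}=6\cdot2^jk_j$. The bracket is then at least $g_j=1-2^{-j-1}$.

In both cases $k_j\le e^{C(1+j^2)}$.

Suppose $P_j$ has been constructed as a direct sum of $k_j$-projections in the blocks of level $j$ (single sites if $j=0$). Its restriction to a block of level $j+1$ is a $k_j$-projection in that block. Apply Lemma 1 in each such block with $n=k_{j+1}$, and let $P_{j+1}$ be the direct sum of the results. With $M_j=\mathbb E\operatorname{tr}P_j\Sigma_{k_j}$, summing Eq. (15) over blocks gives

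$$M_{j+1}\ge g_jM_j-\kappa\,TL_{j+1}^\sigma\,\mathbb E\operatorname{rank}P_j .$$

For $j=0$ the expected rank is $Np$. For $1\le j<I$ the rank is at most $4mk_jN/L_j\le4mk_jNp/\Lambda_j$, by Eq. (17). Therefore

$$M_{j+1}\ge g_jM_j-\epsilon_jNp,\qquad \epsilon_0=\kappa\Lambda_1^{-\sigma},\quad \epsilon_j=4m\kappa\,k_j\Lambda_j^{-(1-\gamma\sigma)}\ \ (j\ge1).\tag{20}$$

The $\Lambda_j$ grow doubly exponentially in $j$, so $\sum_j2^{j+1}\epsilon_j\to0$ as $T\to0$. Choose $T_0$ so that this sum is at most $1/32$.

Let $G_j=g_0\cdots g_{j-1}$, which is at least $2^{-j}$. Divide Eq. (20) by $G_{j+1}$, sum over $j<I$ and use Eq. (18). We obtain

$$M_I\ge G_I\,Np/32 .\tag{21}$$

### D. Return to thermal averages

The final projection $P_I$ has rank at most $mk_I$. Equations (13) and (14), with $L=N$, give

$$\mathbb E\operatorname{tr}P_I\mathcal C\ge\tfrac12M_I-2m\sqrt N\,T/h_r .$$

By Eq. (19), $G_I$ is at least a constant times a negative power of $\ln N$, so the last term is negligible at large $N$. The trace of $\mathcal C$ against any projection of rank at most $mk_I$ is bounded by the sum of its $mk_I$ largest eigenvalues. Hence, for $N\ge N_0(T)$,

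$$[\lambda_1+\dots+\lambda_{mk_I}]_{\rm av}\ge G_I\,Np/128 .\tag{22}$$

With choice (b), $G_I\ge1/4$ and $mk_I\le\exp\{C_*(\ln\ln N)^2\}$. Together with Eq. (16), this proves part (ii).

With choice (a), $G_I=2^{-I}$ and $k_I=2\cdot6^I$. The Cauchy–Schwarz inequality gives $(\lambda_1+\dots+\lambda_{mk_I})^2\le mk_I\operatorname{tr}\mathcal C^2$ and $[\operatorname{tr}\mathcal C^2]_{\rm av}\le m^2N\chi_{\rm SG}$. Therefore

$$\chi_{\rm SG}\ge c\,p^2\,24^{-I}N\ge c\,p^2\,N(\ln N)^{-2\ln24/|\ln\sigma|}.$$

Since $2\ln24<7$, part (i) follows after increasing $N_0(T)$. Part (iii) is proved in Appendix B.

## VI. Summary and conclusions

The fully connected XY and Heisenberg chains have a transition in every random field, for all $1/2<\sigma<1$. On cooling at fixed $h_r$, the susceptibility $\chi_{\rm SG}$ changes from bounded to $N^{1-o(1)}$. The value $\sigma=2/3$ plays no part in whether this happens.

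For XY spins the glassy region reaches fields $T^{-a}$ for every $a<(1-\sigma)/(3\sigma)$, and for Heisenberg spins for every $a<(1-\sigma)/(5\sigma)$. In the infinite-range model the AT field is finite at $T=0$ when $m\ge3$ [2]. In this respect the chain orders more readily than its mean-field counterpart. The proof traces the effect to small bistable clusters formed by the strong short-distance bonds.

Three limitations should be stated.

1. The theorem does not cover the purely diluted model simulated in Ref. [10], since Eq. (12) uses a Gaussian coupling between every pair. It does show that the decay exponent alone cannot rule out an AT line. It also shows that an arbitrarily weak fully connected tail gives that model a glassy phase in every field.
2. Equation (6) falls short of $\chi_{\rm SG}\ge cN$ by a power of $\ln N$. We have not proved that the overlap variance has a positive limit, as Ref. [14] does for Ising spins.
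3. We have not shown that the phase boundary is a single line, or that the exponent in Eq. (5) is optimal.

## Appendix A: The density of two-level systems

We prove Lemma 2 by bounding the probability that a given site, labeled $0$, is active. Label its next $m-1$ neighbors $1,\dots,m-1$, and condition on an $\mathcal H_0$ that involves none of these $m$ spins. By Sec. II this costs a constant factor. The neighbors will create an easy axis for $\mathbf S_0$.

### 1. The environment

Let $\langle\cdots\rangle'$ refer to the system with these $m$ sites deleted, whose sites we label by $k$. For vectors $\mathbf y_0,\dots,\mathbf y_{m-1}\in\mathbb R^m$, write

$$T\ln\Big\langle\exp\Big(\beta\sum_{u=0}^{m-1}\sum_kJ_{uk}\,\mathbf y_u\cdot\mathbf S_k\Big)\Big\rangle'=\sum_u\mathbf b_u\cdot\mathbf y_u+R(\mathbf y),\qquad \mathbf b_u=\sum_kJ_{uk}\langle\mathbf S_k\rangle'.$$

The function $R$ is convex and nonnegative. Each $\mathbf b_u$ has mean zero and $\mathbb E|\mathbf b_u|^2\le v_*$.

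Multiply the $J_{uk}$ by $\sqrt t$, differentiate in $t$ and integrate by parts. Equation (4) remains valid in the interpolated system, so

$$\mathbb E R(\mathbf y)=\frac\beta2\int_0^1dt\sum_{u,k}v_{uk}\,\mathbb E\operatorname{Var}_t(\mathbf y_u\cdot\mathbf S_k)\le\frac{\sqrt m\,v_*}{2h_r}\sum_u|\mathbf y_u|^2 .$$

By convexity, the supremum of $R$ over unit vectors is at most the sum of its values at the vertices of the cube $[-1,1]^{m^2}$. Markov's inequality then shows that, with probability at least $1/2$,

$$\sup R\le C/h_r,\qquad |\mathbf b_u|\le C\ \text{ for all }u.\tag{A1}$$

This event does not depend on the fields at the $m$ sites or on the couplings among them.

### 2. An easy axis

Let $\varepsilon$ be a small constant and $K$ a large one. Put

$$H=K^{3/2}h_r,\qquad A=\frac{K^2}{2H}=\frac{\sqrt K}{2h_r}.$$

With $\mathbf e_u$ the coordinate vectors, require for $1\le u,u'\le m-1$ that

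$$|J_{0u}-K|\le\varepsilon K,\qquad |J_{uu'}|\le1,\qquad |\mathbf h_u+\mathbf b_u-H\mathbf e_u|\le\varepsilon H .\tag{A2}$$

Given (A1), this has probability bounded below by a constant depending on $K$ and $\varepsilon$. Write $\mathbf h_u+\mathbf b_u=H_u\mathbf n_u$ with $|\mathbf n_u|=1$. Then $H_u=H[1+O(\varepsilon)]$ and $\mathbf n_u=\mathbf e_u+O(\varepsilon)$.

The couplings among the neighbors differ from their value at $\mathbf S_u=\mathbf n_u$ by at most

$$m\sum_u|\mathbf S_u-\mathbf n_u|\le\sum_u\Big[\varepsilon H(1-\mathbf n_u\cdot\mathbf S_u)+\frac{m^2}{2\varepsilon H}\Big].$$

We can therefore bound the Boltzmann weight above and below by dropping these couplings and replacing each term $-H_u(1-\mathbf n_u\cdot\mathbf S_u)$ by $-H_u^\pm(1-\mathbf n_u\cdot\mathbf S_u)$, where $H_u^\pm=H_u\pm\varepsilon H$. The remaining error in the energy is $O(1/\varepsilon H)$, apart from a constant.

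The neighbors can now be integrated out separately. For the normalized measure on the sphere and $\beta|\mathbf w|\ge2$,

$$T\ln\int e^{\beta\mathbf w\cdot\mathbf S}d\mathbf S=|\mathbf w|+O\big(T\ln(\beta|\mathbf w|)\big).$$

Up to this error, and with $\mathbf s=\mathbf S_0$, neighbor $u$ contributes

$$|H_u^\pm\mathbf n_u+J_{0u}\mathbf s|-H_u^\pm=J_{0u}\,\mathbf n_u\cdot\mathbf s+A(1-s_u^2)+O\big(\varepsilon A+K^3/H^2\big).$$

Since $\sum_{u=1}^{m-1}(1-s_u^2)=m-2+s_m^2$, the marginal Gibbs density of $\mathbf s$ is proportional to $e^{\beta\phi(\mathbf s)}$, with

$$\phi(\mathbf s)=\mathbf x\cdot\mathbf s+As_m^2+E(\mathbf s),\qquad \mathbf x=\mathbf h_0+\mathbf b_0+\sum_{u\ge1}J_{0u}\mathbf n_u .$$

The remainder $E$ does not depend on $\mathbf h_0$. Collecting the errors, including $R$, we have

$$\frac{|E|}{A}\le C\Big(\varepsilon+\frac1{\varepsilon K^2}+\frac1{\sqrt K}+Th_r\ln(\beta H)\Big),$$

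with $C$ independent of $\varepsilon$ and $K$. We choose $\varepsilon$ small, then $K$ large, then $T$ small, so that $|E|\le A/100$. The condition $h_r\le T^{-1/2}$ makes the last choice possible, and also gives $\beta A\to\infty$ as $T\to0$.

### 3. Balancing the two wells

Write $\mathbf x=(\mathbf x_\perp,x_m)$, and take $|\mathbf x_\perp|\le A/100$ and $|x_m|\le A/4$. Then:

- on the band $|s_m|<1/2$, we have $\phi\le0.4A$;
- where $|s_m|\ge0.99$ and $x_ms_m\ge0$, we have $\phi\ge0.96A+0.99|x_m|$;
- where $|s_m|\ge1/2$ and $x_ms_m\le0$, we have $\phi\le1.02A-|x_m|$.

Let $w_\pm$ be the Gibbs weights of the caps $\pm s_m\ge1/2$. For large $\beta A$, these bounds show that $w_++w_-\ge0.95$, and that $\ln(w_+/w_-)$ is positive at $x_m=A/5$ and negative at $x_m=-A/5$.

The derivative of this logarithm in $x_m$ is at most $2\beta$ in absolute value. Thus $|\ln(w_+/w_-)|\le1$ on an interval of length $T$ within $|x_m|\le A/4$. On that interval $w_\pm\ge1/4$. Two replicas then lie in opposite caps with probability at least $1/8$, which makes site $0$ active.

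The set of such $\mathbf x$ has volume at least $cTA^{m-1}$. The corresponding fields satisfy $|\mathbf h_0|\le Ch_r$, where their Gaussian density is at least $ch_r^{-m}$. The site is therefore active with probability at least $cTA^{m-1}h_r^{-m}\ge c'Th_r^{1-2m}$. ∎

## Appendix B: The high-temperature phase

We prove part (iii) by adapting the induction that Ref. [13] uses for Ising spins. Take $\mathcal H_0=0$, $m\le3$ and $\beta\le1$.

Call a subsystem $\Gamma$ of the ring *admissible* if its fields are independent centered Gaussians, independent of its couplings, and the covariance matrix at site $k$ has eigenvalues between $h_r^2$ and $h_r^2+\sum_{l\notin\Gamma}v_{kl}$. Put $\Phi(\mathbf S)=(\mathbf S,\mathbf S\otimes\mathbf S)$ and

$$X_n=\sup\sum_{j\in\Gamma}\mathbb E\,\big|\operatorname{Cov}(\Phi(\mathbf S_i),\mathbf S_j)\big|^2,$$

where Cov is the thermal covariance. The supremum is over admissible systems of at most $n$ sites and over $i\in\Gamma$. Since $\chi_{\rm SG}\le X_N$, it suffices to bound $X_n$.

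Remove site $i$ and add a field $J_{ik}\mathbf s$ at each remaining site $k$. For fixed $|\mathbf s|\le1$ the new system is admissible. Let $\langle\cdots\rangle_{\mathbf s}$ be its thermal average, and let $\Omega(\mathbf s)$ be $T$ times the logarithm of its partition function. Put $F_j(\mathbf s)=\langle\mathbf S_j\rangle_{\mathbf s}-\langle\mathbf S_j\rangle_{\mathbf 0}$. For $j\ne i$, the Cauchy–Schwarz inequality gives

$$|\operatorname{Cov}(\Phi(\mathbf S_i),\mathbf S_j)|^2\le2\int|F_j(\mathbf s)|^2\rho(\mathbf s)\,d\mathbf s,\tag{B1}$$

where $\rho\propto e^{\beta(\mathbf h_i\cdot\mathbf s+\Omega(\mathbf s))}$ is the marginal density of $\mathbf S_i$.

**The average over $\mathbf h_i$.** The function $\Omega$ is convex on $\mathbb R^m$. With $\mathbf w=\nabla\Omega(\mathbf s)$, its tangent plane at $\mathbf s$ gives

$$\rho(\mathbf s)\le f(\mathbf h_i+\mathbf w),\qquad f(\mathbf u)=\frac{e^{\beta\mathbf u\cdot\mathbf s}}{\int e^{\beta\mathbf u\cdot\mathbf s'}d\mathbf s'} .$$

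The average of $f$ over the direction of $\mathbf u$ is one. Neither $\mathbf w$ nor $F_j$ depends on $\mathbf h_i$, and $|\mathbf h_i|\ge\big||\mathbf u|-|\mathbf w|\big|$ for $\mathbf u=\mathbf h_i+\mathbf w$. Integrating in polar coordinates,

$$\mathbb E_{\mathbf h_i}\rho(\mathbf s)\le Ch_r^{-m}\int_0^\infty t^{m-1}e^{-(t-|\mathbf w|)^2/(Ch_r^2)}dt\le C(1+|\mathbf w|^2).\tag{B2}$$

The last step uses $m\le3$.

**The average over the row $(J_{ik})_k$.** Denote this average by $\mathbb E'$, with $\mathbf s$ fixed. The difference $\Omega(\mathbf y)-\Omega(\mathbf 0)$ has mean between $0$ and $\beta v_*|\mathbf y|^2/2$. It is Lipschitz in the standardized couplings with constant $|\mathbf y|\sqrt{v_*}$. Convexity gives $\mathbf w\cdot\mathbf e\le\Omega(\mathbf s+\mathbf e)-\Omega(\mathbf s)$ for every unit vector $\mathbf e$. Gaussian concentration therefore implies $\mathbb E'e^{c|\mathbf w|^2}\le2$.

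We apply the entropy inequality $\mathbb E'[gF^2]\le\operatorname{Ent}(F^2)+\mathbb E'F^2\,\ln\mathbb E'e^{g}$ with $g=c|\mathbf w|^2$, taking for $F$ each component of $F_j$. The Gaussian logarithmic Sobolev [19] and Poincaré inequalities then give

$$\mathbb E'\big[(1+|\mathbf w|^2)|F_j|^2\big]\le C\Big(|\mathbb E'F_j|^2+\sum_kv_{ik}\,\mathbb E'\Big|\frac{\partial F_j}{\partial J_{ik}}\Big|^2\Big).\tag{B3}$$

Here $\partial F_j/\partial J_{ik}=\beta\operatorname{Cov}_{\mathbf s}(\mathbf S_j,\mathbf s\cdot\mathbf S_k)$. Gaussian interpolation gives

$$\mathbb E'F_j=\frac{\beta^2}2\int_0^1dt\sum_kv_{ik}\,\mathbb E'\Big[\operatorname{Cov}\big(\mathbf S_j,(\mathbf s\cdot\mathbf S_k)^2\big)-2\langle\mathbf s\cdot\mathbf S_k\rangle\operatorname{Cov}(\mathbf S_j,\mathbf s\cdot\mathbf S_k)\Big]_{\sqrt t\,\mathbf s}.$$

The bracket has norm at most $3|\operatorname{Cov}(\Phi(\mathbf S_k),\mathbf S_j)|$.

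**The recursion.** Combine (B1)–(B3), use the Cauchy–Schwarz inequality with the weights $v_{ik}$, average over the remaining disorder and sum over $j$. Every covariance on the right belongs to an admissible system with one site fewer. The term $j=i$ is bounded by a constant, so

$$X_n\le C+C(\beta^2+\beta^4)X_{n-1},\qquad X_0=0 .$$

For small $\beta$ this bounds $X_n$ uniformly in $n$ and $N$. ∎

## References

[1] J. R. L. de Almeida and D. J. Thouless, J. Phys. A **11**, 983 (1978).

[2] A. Sharma and A. P. Young, Phys. Rev. E **81**, 061115 (2010).

[3] W. L. McMillan, J. Phys. C **17**, 3179 (1984).

[4] A. J. Bray and M. A. Moore, in *Heidelberg Colloquium on Glassy Dynamics* (Springer, 1987).

[5] D. S. Fisher and D. A. Huse, Phys. Rev. B **38**, 386 (1988).

[6] A. J. Bray and S. A. Roberts, J. Phys. C **13**, 5405 (1980).

[7] M. A. Moore and A. J. Bray, Phys. Rev. B **83**, 224408 (2011).

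[8] G. Kotliar, P. W. Anderson and D. L. Stein, Phys. Rev. B **27**, 602 (1983).

[9] L. Leuzzi, G. Parisi, F. Ricci-Tersenghi and J. J. Ruiz-Lorenzo, Phys. Rev. Lett. **101**, 107203 (2008).

[10] B. Vedula, M. A. Moore and A. Sharma, *Study of the de Almeida-Thouless (AT) line in the one-dimensional diluted power-law XY spin glass*, arXiv:2301.03615.

[11] B. Vedula, M. A. Moore and A. Sharma, *Evidence that the AT transition disappears below six dimensions*, arXiv:2402.03711.

[12] B. Vedula, M. A. Moore and A. Sharma, *Nature of spin glass order in physical dimensions*, arXiv:2410.19069.

[13] S. Franz, *Phase transitions in 1D spin glass models with power law interactions with and without a random field*, arXiv:2612.43423.

[14] S. Franz, G. Parisi and F. Ricci-Tersenghi, *Replica symmetry breaking in long-range spin glasses: the Dyson hierarchical model and the one-dimensional ring, with and without a random field*, arXiv:2612.47081.

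[15] A. L. Efros and B. I. Shklovskii, J. Phys. C **8**, L49 (1975).

[16] E. Marinari, J.-C. Mourrat and G. Parisi, *The Edwards-Anderson model in large dimension*, arXiv:2612.39737.

[17] S. Ghirlanda and F. Guerra, J. Phys. A **31**, 9149 (1998).

[18] H. J. Brascamp and E. H. Lieb, J. Funct. Anal. **22**, 366 (1976).

[19] L. Gross, Amer. J. Math. **97**, 1061 (1975).
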